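\documentclass[leqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{bigthm}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{rem}[lemma]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}_q}
\newcommand{\E}{\mathbb{E}}
\newcommand{\BS}{\mathrm{BS}}
\newcommand{\Mstr}{M_{\mathrm{str}}}

\begin{document}

\title[Maximal operators on solvable groups]
{On maximal operators related to word metrics on solvable groups of exponential growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study averages over word-metric balls in metabelian groups of exponential growth.
For the lamplighter groups and the Baumslag--Solitar groups $\BS(1,q)$, we prove that no finite generating set
gives a Hardy--Littlewood maximal operator of weak type $(p,p)$ with $p<\infty$. This answers a question of Fujiwara.
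For the Diestel--Leader groups $\Gamma_d(q)$, $d\ge3$, with their standard generators, we prove both the maximal theorem
and the pointwise ergodic theorem in $L^p$, $p>1$. These appear to be the first amenable groups of exponential growth for which
either theorem is known to hold for balls. When $d=3$, the weak type $(1,1)$ estimate is false,
and the $L^p$ estimates depend on the choice of generators.
\end{abstract}

\maketitle

\section{Introduction and statement of the results}\label{sec:intro}

Let $\Gamma$ be a group with a finite symmetric generating set $S$. Write $|g|$ for the word length and
$B_r=\{g:|g|\le r\}$, $r=0,1,\ldots$, for the balls. If $\Gamma$ acts from the right on a $\sigma$-finite measure space
$\Omega$ and preserves the measure, the ball averages are
$$
A_rf(\omega)=\frac1{|B_r|}\sum_{g\in B_r}f(\omega g),\qquad \omega\in\Omega .
$$
The choice $\Omega=\Gamma$, with counting measure, gives the centered Hardy--Littlewood maximal operator
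$M_Sf=\sup_rA_r|f|$. One wants to know on which spaces $\ell^p(\Gamma)$ it is bounded. The companion question,
the ball averaging problem discussed in Nevo's survey \cite{Ne}, is whether $A_rf$ converges almost everywhere
when $\Omega$ is a probability space.

For groups of polynomial growth the counting measure is doubling. Then $M_S$ is of weak type $(1,1)$, and the pointwise
ergodic theorem holds; see \cite{Ne,Te}. In the case of exponential growth, the known maximal theorems for word metrics
concern non-amenable groups. The weak type $(1,1)$ estimate holds for free groups \cite{RT,NT}, in analogy with Str\"omberg's theorem
for symmetric spaces \cite{St}. Fujiwara and Nevo \cite{FN} extended it to all word metrics on non-elementary hyperbolic groups,
and they obtained $\ell^p$ estimates for many other groups from the exponential decay of the norm of $A_r$ on $\ell^2(\Gamma)$.

Amenable groups of exponential growth are accessible to neither method, since doubling fails and all these norms equal $1$.
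Recently Fujiwara \cite{Fu} found counterexamples in this class. He considered the lamplighter group $(\Z/2\Z)\wr\Z$ and the
Baumslag--Solitar groups $\BS(1,q)=\Z[1/q]\rtimes\Z$, each with one particular generating set, and showed that $M_S$
is not of weak type $(p,p)$ for any $p<\infty$. Balls for different generating sets are not comparable in size, and he left open
whether the same happens for every $S$, see \cite[Section 5.2]{Fu}. His examples also raise the more basic question whether
any amenable group of exponential growth satisfies the maximal theorem.

The purpose of this paper is to answer both questions. The second answer involves the following groups, introduced by
Bartholdi, Neuhauser and Woess \cite{BNW}. Let $q$ be a prime power and $2\le d\le q+1$, and fix distinct elements
$c_1,\ldots,c_{d-1}$ of the field $\F$. Put
$$
R=\F\big[X,(X-c_1)^{-1},\ldots,(X-c_{d-1})^{-1}\big],\qquad
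\Lambda=\{t\in\Z^d:t_1+\ldots+t_d=0\},
$$
and $u_t=\prod_{i<d}(X-c_i)^{-t_i}$. The \emph{Diestel--Leader group} $\Gamma_d(q)$ is $R\times\Lambda$ with the product
$(x,t)(y,s)=(x+u_ty,\,t+s)$. Its \emph{standard generators} are
$$
(c\,\varphi_i,\,e_i-e_j),\qquad c\in\F,\quad i\ne j,
$$
where $e_1,\ldots,e_d$ is the canonical basis of $\Z^d$, $\varphi_i=(X-c_i)^{-1}$ for $i<d$, and $\varphi_d=1$.
These groups are metabelian, hence amenable, and have exponential growth. For $d=2$ they are lamplighter groups.
For $d\ge3$ they are finitely presented, and $\Gamma_3(2)$ is the characteristic $2$ version of Baumslag's metabelian group.

Our main result reads as follows.

\begin{bigthm}\label{thm:main}
\leavevmode
\begin{itemize}
\item[(A)] Let $\Gamma$ be $(\Z/q\Z)\wr\Z$ or $\BS(1,q)$, where $q\ge2$ is an integer, and let $S$ be any finite symmetric
generating set. Then $M_S$ is not of weak type $(p,p)$ for any $1\le p<\infty$.
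\item[(B)] Let $\Gamma=\Gamma_d(q)$, $d\ge3$, with the standard generators, and let $1<p<\infty$. Then $M_S$ is bounded on
$\ell^p(\Gamma)$. Moreover, for every measure-preserving action on a probability space $\Omega$ and every $f\in L^p(\Omega)$,
the averages $A_rf$ converge almost everywhere and in norm to the conditional expectation of $f$ with respect to the
$\Gamma$-invariant sets.
\item[(C)] For $\Gamma_3(q)$ with the standard generators, $M_S$ is not of weak type $(1,1)$. The same group has a finite symmetric
generating set $S'$ for which $M_{S'}$ is not of weak type $(p,p)$ for any $1\le p<\infty$.
\end{itemize}
\end{bigthm}

\begin{rem}
In (B) one has $|B_r|\simeq r^{2d-4}q^r$, by Lemma \ref{lem:slices}. Hence no subsequence of the balls is a F\o lner sequence,
and Lindenstrauss' ergodic theorem \cite{Li} does not apply. We do not decide whether $M_S$ is of weak type $(1,1)$ when $d\ge4$.
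\end{rem}

The method for (B) is taken from Nowak, Sasso, Sj\"ogren and Stempak \cite{NSSS}, who treated non-centered maximal operators for
the measure $\exp(-|x_1|-\ldots-|x_d|)\,dx$ in $\mathbb R^d$. They cut a ball into slices, enclose each slice in a parallelepiped
with prescribed edge directions, and compare its size with the measure of the whole ball. A strong maximal operator
then acts within the slices. Here the slices are the fibers of the map $(x,t)\mapsto t$, and finite subgroups of $R$
replace the parallelepipeds. What decides the outcome is the distribution of $B_r$ among the slices. In (B) it is spread evenly enough
over a region of diameter comparable to $r$. In (A) we show that, whatever the generators are,
it concentrates near two heights $\pm vr$.

Section \ref{sec:prep} contains a criterion for the failure of weak type and a description of the balls in $\Gamma_d(q)$.
The three parts of Theorem \ref{thm:main} are proved in Sections \ref{sec:A}, \ref{sec:B} and \ref{sec:C}.

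\section{Technical preliminaries}\label{sec:prep}

The symbols $\lesssim$, $\simeq$ and $O(\cdot)$ involve constants depending only on $\Gamma$, $S$ and $p$, unless other parameters
are declared fixed. By $\vee$ and $\wedge$ we denote coordinatewise maximum and minimum. Given an action, we put
$T_gf(\omega)=f(\omega g)$, so that $T_gT_{g'}=T_{gg'}$.

We recall Calder\'on's transference principle \cite{Ca}. If $\Gamma$ is amenable, then a weak or strong type $(p,p)$ estimate
for $M_S$ implies the same type of estimate for $\sup_rA_r|f|$ in every action. To see this, fix $r_0$, take a finite set $F$ with
$|FB_{r_0}|\le2|F|$, apply the estimate to $g\mapsto f(\omega g)\chi_{FB_{r_0}}(g)$, and integrate in $\omega$.

The following criterion is a variant of the mechanism used in \cite{Fu}.

\begin{lemma}\label{lem:drift}
Let $\Gamma$ be amenable and $\tau\colon\Gamma\to\Z$ a homomorphism. Assume that there are $c,v>0$ such that for each
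$\varepsilon>0$ and all sufficiently large $r$
$$
\big|\{g\in B_r:|\tau(g)-vr|\le\varepsilon r\}\big|\ge c\,|B_r|.
$$
Then $M_S$ is not of weak type $(p,p)$ for any $1\le p<\infty$.
\end{lemma}

\begin{proof}
Let $\Gamma$ act on $\Z$ by $k\cdot g=k+\tau(g)$. For a large integer $N$, let $f$ be the indicator function of
$\{k:|k|\le\varepsilon N+v\}$. If $-vN\le k\le-vN/2$ and $r=\lceil-k/v\rceil$, then $A_rf(k)\ge c$. By transference,
the weak type $(p,p)$ would give $c^pvN\lesssim\varepsilon N+v+1$. This is false for small $\varepsilon$ and large $N$.
\end{proof}

In the rest of this section $\Gamma=\Gamma_d(q)$, $d\ge3$, with the standard generators.
For $h\in\Z^d$ write $\sigma(h)=h_1+\ldots+h_d$ and define the \emph{box}
$$
L(h)=\Big\{P(X)\prod_{i<d}(X-c_i)^{-h_i}:\ P\in\F[X],\ \deg P<\sigma(h)\Big\}.
$$
It consists of those $x\in R$ whose pole order at $c_i$ is at most $h_i$ for $i<d$ and whose degree is less than $h_d$;
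zeros count as poles of negative order. Thus $L(h)$ is a vector space of dimension $\sigma(h)\vee0$, and
$$
L(h)\cap L(h')=L(h\wedge h'),\qquad u_tL(h)=L(h+t),\quad t\in\Lambda.
$$
Counting dimensions, we get
\begin{equation}\label{sum}
L(h)+L(h')=L(h\vee h')\qquad\text{if}\quad\sigma(h\wedge h')\ge0.
\end{equation}
For $h\ge0$, partial fractions give
\begin{equation}\label{direct}
L(h)=L(h_1e_1)\oplus\ldots\oplus L(h_de_d).
\end{equation}

The standard generators are the pairs $(x,t)$ with $t=e_i-e_j\neq 0$ and $x\in L(t\vee0)$. By a \emph{walk} we mean a sequence
$\gamma(0)=0,\gamma(1),\ldots,\gamma(r)$ with increments $e_i-e_j$, where $i=j$ is allowed.
In view of \eqref{sum} and induction, the products of generators along a given walk fill the set
\begin{equation}\label{walk}
\sum_{k=1}^rL\big(\gamma(k-1)\vee\gamma(k)\big)\times\{\gamma(r)\}
=L\big(\gamma(0)\vee\ldots\vee\gamma(r)\big)\times\{\gamma(r)\}.
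\end{equation}

For $(x,t)\in\Gamma$, take the smallest $h\ge t\vee0$ with $x\in L(h)$, and put $l=h-t$. This partitions $\Gamma$ into \emph{cells}
$C(h,l)$, indexed by $h,l\ge0$ with $\sigma(h)=\sigma(l)$. Explicitly,
\begin{equation}\label{cell}
C(h,l)=(0,h-l)\cdot\big\{(y,0):\ y\in L(l),\ \ y\notin L(l-e_i)\ \text{whenever}\ h_il_i>0\big\}.
\end{equation}
From \eqref{direct} we see that $|C(h,l)|\simeq q^{\sigma(h)}$.

The next lemma is the word length formula of Stein and Taback \cite{ST}. We include a proof in our notation.

\begin{lemma}\label{lem:cells}
Let $n=\sigma(h)$. The cell $C(h,l)$ meets $B_r$ if and only if, after some permutation of the coordinates,
\begin{equation}\label{length}
n+h_1+l_d\le r,\qquad h_1+\ldots+h_j+l_j+\ldots+l_d\le r\quad\text{for}\ \ 1<j<d.
\end{equation}
In that case $C(h,l)\subset L(h)\times\{h-l\}\subset B_r$.
\end{lemma}

\begin{proof}
By \eqref{walk}, the cell meets $B_r$ precisely when some walk of $r$ steps ends at $h-l$ and satisfies $\gamma_i(k_i)=h_i$ at
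suitable times $k_1,\ldots,k_d$. The inclusions then follow, too.

Given such a walk, renumber the coordinates so that $k_1\le\ldots\le k_d$. Since $\sigma(\gamma(k_1))=0$,
\begin{equation}\label{tele}
n=\sum_{j=1}^{d-1}\sum_{i>j}\big(\gamma_i(k_{j+1})-\gamma_i(k_j)\big).
\end{equation}
A step changes the sum of any set of coordinates by at most $1$, so $n\le k_d-k_1$. Each step raises at most one coordinate and
lowers at most one. Therefore $k_j\ge h_1+\ldots+h_j$ and $r-k_j\ge l_j+\ldots+l_d$ for all $j$, and \eqref{length} follows.

Conversely, assume \eqref{length} and form two lists of length $r$, where exponents denote repetition:
$$
1^{h_1}\,2^{h_2}\cdots d^{\,h_d}\;d^{\,h_1}\,1^{r-n-h_1}\qquad\text{and}\qquad
d^{\,h_1}\,1^{r-n-h_1}\;1^{l_1}\,2^{l_2}\cdots d^{\,l_d}.
$$
Let the $k$th step be $e_i-e_j$, where $i$ and $j$ are the $k$th entries of the first and second list. This walk ends at $h-l$.
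By \eqref{length} we can take $k_j=h_1+\ldots+h_j$ for $j<d$, and $k_d=n+h_1$.
\end{proof}

For a cell contained in $B_r$, we call $m=r-\sigma(h)\ge0$ its \emph{deficit}.

\begin{lemma}\label{lem:slices}
Let $r\ge1$. For each $t\in\Lambda$, the ball $B_r$ contains $O\big((m+1)^2r^{d-3}\big)$ cells of deficit $m$ with $h-l=t$,
and none unless $|t|_\infty\le r$. Moreover,
$$
|B_r|\simeq r^{2d-4}q^r.
$$
\end{lemma}

\begin{proof}
By \eqref{length} there are indices $a\ne b$ with $h_a+l_b\le m$. This leaves $O((m+1)^2)$ choices for $a$, $b$, $h_a$ and
$h_b=l_b+t_b$. The other $d-2$ coordinates of $h$ lie in $[0,r]$ and have a prescribed sum. The first assertion follows,
and summation in $m$ and $t$ gives the upper bound for $|B_r|$.

For the lower bound, take $h_1=l_d=0$ and arbitrary integers $h_j,l_j\in[0,r/(2d)]$, $1<j<d$. Determine $h_d$ and $l_1$ by
$\sigma(h)=\sigma(l)=r$. Then \eqref{length} holds, and we obtain at least $(r/(2d))^{2d-4}$ cells of size comparable to $q^r$.
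\end{proof}

\section{Proof of Theorem \ref{thm:main}(A)}\label{sec:A}

The two families will be treated together. In this section $R$ denotes either $(\Z/q\Z)[X,X^{-1}]$, or $\Z[1/q]$ with $X=q$.
In both cases $\Gamma=R\times\Z$ with
$$
(x,t)(y,s)=(x+X^ty,\,t+s),
$$
and $\tau(x,t)=t$ is the \emph{height}. For $t\ge0$ put
$$
D_t=\Big\{\sum_{0\le i<t}w_iX^i:\ w_i\in\{0,\ldots,q-1\}\Big\},\qquad W_t=D_t\times\{t\}.
$$
We identify $W_t$ with the set of strings of $t$ digits. The product $W_s\times W_t\to W_{s+t}$ is then concatenation.
Carrying digits, we see that for integers $k_i$ with $|k_i|\le K$, where $K$ is an integer,
\begin{equation}\label{carry}
\sum_{0\le i<t}k_iX^i=u+kX^t\qquad\text{with}\quad u\in D_t,\ \ k\in\Z,\ \ |k|\le K.
\end{equation}
Note also that $|(k,0)|\lesssim\log(|k|+2)$ for $k\in\Z$, by expansion in base $q$.

Fix an integer $\rho\ge1$ such that each generator has the form $(\sum_{|i|\le\rho}k_iX^i,\,t)$ with $|k_i|\le\rho$ and $|t|\le\rho$.
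A word $(x_1,t_1)\cdots(x_n,t_n)$ in $S$ \emph{visits} the heights $\gamma_k=t_1+\ldots+t_k$, $0\le k\le n$, and it represents
$$
\Big(\sum_{k=1}^nX^{\gamma_{k-1}}x_k,\ \gamma_n\Big).
$$
The contribution of a subword to this sum depends only on the subword and on the height at which it starts. Subwords may therefore be
reordered, provided that their starting heights are restored by \emph{connectors}. By this we mean words of length $O(|k|)$ representing $(0,k)$.

\subsection*{Cutting geodesics}
Call a word \emph{$K$-tame} if it visits each height at most $K$ times.

\begin{lemma}\label{lem:tame}
There is a constant $K$ such that all geodesic words are $K$-tame.
\end{lemma}

\begin{proof}
Fix a geodesic word and a height $j$ that it visits. For $w=1,2,\ldots$, let $n_w$ be the number of its visits to
$I_w=[j-w\rho,j+w\rho]$. Two consecutive visits are separated either by a single letter or by an excursion outside $I_w$.
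An excursion stays on one side of $I_w$, and it starts and ends within $\rho$ of the corresponding endpoint.
It also visits $I_{w+1}\setminus I_w$. So the number $E$ of excursions is at most $n_{w+1}-n_w$.

We rewrite the part of the word between the first and the last visit to $I_w$. Delete the $n_w-1-E$ single letters,
and perform first all lower and then all upper excursions. The connectors needed have total length $O(E+w)$.
The deleted letters contributed $\sum_{i\in I_{w+1}}k_iX^i$ with $|k_i|\le\rho n_w$. By \eqref{carry}, this contribution can be restored
by inserting, at a height in $I_w$, a word of length $O(w+\log(n_w+2))$.

The new word represents the same element, so it is not shorter than the old one. Thus $n_w\lesssim E+w+\log(n_w+2)$.
After absorbing the logarithm we get $n_w\le C(n_{w+1}-n_w+w)$, that is,
$$
n_w\le\theta\,(n_{w+1}+w),\qquad\theta=C/(C+1)<1.
$$
The sequence $(n_w)$ is bounded, and iteration gives $n_1\le\sum_{w\ge1}w\theta^w$.
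\end{proof}

Consider a $K$-tame word representing $(x,t)$, and let $0\le s\le t$. We \emph{cut it at height $s$} as follows.
Call a letter lower if it starts at a height less than $s$, and upper otherwise. The word switches between the two kinds only within
distance $\rho$ of $s$, hence at most $(2\rho+1)K$ times. Boundedly many connectors of bounded length join the lower blocks into a word
going from height $0$ to $s$. In the same way the upper blocks are joined into a word going from $s$ to $t$. This gives a factorization
\begin{equation}\label{cut}
(x,t)=(x',s)(x'',t-s).
\end{equation}
There is a constant $K'$, depending only on $K$ and $S$, with the following properties. Both new words are $K'$-tame, and their total
length exceeds the original length by at most $K'$. In their concatenation, the first word stays below $s+K'$ and the second
above $s-K'$, and every height not visited by the original word is within $K'$ of $s$.

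\begin{lemma}\label{lem:add}
There is a constant $C_0$ such that for all $s,t\ge0$
$$
|g|+|g'|-C_0\le|gg'|\le|g|+|g'|,\qquad g\in W_s,\quad g'\in W_t.
$$
\end{lemma}

\begin{proof}
Let $g=(u,s)$ and $g'=(u',t)$. Cut a geodesic word for $gg'$ at height $s$, getting $gg'=(x',s)(x'',t)$. Then
$$
z:=X^{-s}(x'-u)=u'-x''.
$$
By tameness, the first expression is a combination of powers $X^i$, $i\le C$, with bounded integer coefficients.
The second is an integer combination of powers $X^i$, $i\ge-C$. For the lamplighter group, $z$ thus involves only the powers with $|i|\le C$.
For $\BS(1,q)$, it is a bounded real number in $q^{-C}\Z$. In both cases $z$ belongs to a fixed finite set.
Since $g=(x',s)(-z,0)$ and $g'=(z,0)(x'',t)$, the left-hand inequality follows. The other one is trivial.
\end{proof}

\subsection*{The size of the slices}
For $\beta\ge0$ let
$$
Z_t(\beta)=\sum_{g\in W_t}e^{-\beta|g|}.
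$$
Lemma \ref{lem:add} gives $Z_sZ_t\le Z_{s+t}\le e^{\beta C_0}Z_sZ_t$. Hence $P(\beta)=\lim_t t^{-1}\log Z_t(\beta)$ exists, and
\begin{equation}\label{pressure}
e^{-\beta C_0}\,e^{tP(\beta)}\le Z_t(\beta)\le e^{tP(\beta)}.
\end{equation}
The function $P$ is convex, and $P(0)=\log q$. Since $t/\rho\le|g|\lesssim t$ on $W_t$, it is Lipschitz continuous and has a zero $\beta_0>0$.

The proof of the next lemma is a standard argument for quasi-Bernoulli measures, cf.\ Bowen \cite{Bo} and Heurteaux \cite{He}.

\begin{lemma}\label{lem:diff}
The function $P$ is differentiable at $\beta_0$, and $\kappa:=-P'(\beta_0)>0$.
\end{lemma}

\begin{proof}
Give each string $g\in W_n$ the probability $e^{-\beta_0|g|}/Z_n(\beta_0)$. By Lemma \ref{lem:add} and \eqref{pressure},
a given string $g'$ occurs at any given admissible position with probability comparable to $e^{-\beta_0|g'|}$.
Average over the positions and take a weak limit as $n\to\infty$. The result is a shift-invariant probability measure $\nu$ on infinite
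strings, whose cylinders satisfy $\nu[g]\simeq e^{-\beta_0|g|}$. For the same reasons, two cylinder events depending on disjoint
intervals of positions are independent up to constant factors. Approximating an invariant set $U$ by unions of cylinders,
we get $\nu(U)\nu(U^c)\lesssim\nu(U\cap U^c)=0$. So $\nu$ is ergodic.

Let $g_t\in W_t$ consist of the first $t$ digits. By Kingman's subadditive ergodic theorem \cite[Section 1.5]{Kr}, the bounded
quantities $|g_t|/t$ converge $\nu$-almost surely to a constant $\kappa\ge1/\rho$. For any fixed real $\lambda$ and large $t$,
$$
e^{tP(\beta_0+\lambda/t)}\simeq Z_t(\beta_0+\lambda/t)\simeq\int e^{-\lambda|g_t|/t}\,d\nu,
$$
with constants independent of $\lambda$. Letting $t\to\infty$ we obtain $|\lambda|\,|P'_{\pm}(\beta_0)+\kappa|\lesssim1$,
where the one-sided derivative corresponds to the sign of $\lambda$. Now let $\lambda\to\pm\infty$.
\end{proof}

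An element of height $t$ may require a word that goes far outside $[0,t]$, and the heights there are crossed twice.
The crucial point is that such elements are exponentially rare. For $m\ge0$ and $y\in D_m-D_m$, put
$$
\ell_m(y)=\min\big\{|(u,m)|+|(u',m)|:\ u,u'\in D_m,\ u-u'=y\big\},\qquad
Y_m(\beta)=\sum_ye^{-\beta\ell_m(y)}.
$$

\begin{lemma}\label{lem:loops}
For $\beta$ in some neighborhood of $\beta_0$, one has $\sum_{m\ge0}Y_m(\beta)\lesssim1$.
\end{lemma}

\begin{proof}
For each $m$ and $y$, fix a minimizing pair $(u,u')$. Splitting both strings of such a pair at the same position and using Lemma \ref{lem:add},
we find that
\begin{equation}\label{subm}
Y_{m+m'}(\beta)\le e^{2\beta C_0}\,Y_m(\beta)\,Y_{m'}(\beta),
\end{equation}
because the two partial differences determine $y$.

Next, let $0\le j<m$. The elements $u+X^j$ and $u'+X^j$ belong to $D_{m+1}$ and still have difference $y$. Any word for $(u,m)$ visits
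a height within $\rho$ of $j$. Inserting a bounded word there and appending a connector, we see that
$$
|(u+X^j,m+1)|\le|(u,m)|+O(1),
$$
and likewise for $u'$. Different pairs $(y,j)$ lead to different pairs $(u+X^j,u'+X^j)$. Consequently,
$$
m\,Y_m(\beta_0)\lesssim Z_{m+1}(\beta_0)^2\le1.
$$
We can thus fix $m\ge1$ for which $e^{2\beta C_0}Y_m(\beta)<1/2$ at $\beta=\beta_0$, and then also for $\beta$ close to $\beta_0$.
The lemma now follows from \eqref{subm}.
\end{proof}

\begin{lemma}\label{lem:slice}
For $t\ge0$ and $\beta$ in some neighborhood of $\beta_0$,
$$
\sum_{\tau(g)=t}e^{-\beta|g|}\lesssim e^{tP(\beta)}.
$$
\end{lemma}

\begin{proof}
Cut a geodesic word for $g$ at height $0$, and then cut the second factor at height $t$. We obtain $g=g_-g_0g_+$, where the factors are
represented by $K$-tame words of total length at most $|g|+K$, for some constant $K$. The words for $g_-$ and $g_+$ go from height $0$
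to height $0$; the first stays below $K$ and the second above $-K$. The word for $g_0$ stays in $[-K,t+K]$.

By a \emph{pass} of height $m\ge0$ we mean a $K$-tame word that ends at height $m$ and stays in $[-K,m+K]$. According to \eqref{carry},
a pass represents an element
$$
(z,0)(u,m)(z',0)=(z+u+X^mz',\,m),
$$
where $u\in D_m$ and $z,z'$ belong to a fixed finite set. Its length is then at least $|(u,m)|-O(1)$.

The word for $g_0$ is a pass of height $t$, and we let $w\in W_t$ be its middle factor. Split the word for $g_+$ at a point of maximal height $m$.
It becomes a pass of height $m$ followed by the inverse of another one. Therefore
$$
g_+=(z+y+X^mz',\,0),\qquad y\in D_m-D_m,
$$
with $z,z'$ in a fixed finite set, and this word has length at least $\ell_m(y)-O(1)$. Similarly, splitting at the minimal height $-m'$, we
get $g_-=(z+X^{-m'}(y'+z'),0)$ with $y'\in D_{m'}-D_{m'}$ and new $z,z'$ in a fixed finite set. The word for $g_-$ has length at least $\ell_{m'}(y')-O(1)$.

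Thus the data $(w,m,y,m',y')$ determine $g$ up to $O(1)$ possibilities, and
$$
|g|\ge|w|+\ell_m(y)+\ell_{m'}(y')-O(1).
$$
The sum in the lemma is therefore controlled by $Z_t(\beta)\big(\sum_mY_m(\beta)\big)^2$. It remains to apply \eqref{pressure}
and Lemma \ref{lem:loops}.
\end{proof}

We can now finish the proof of (A). The series $\sum_ge^{-\beta_0|g|}$ diverges by \eqref{pressure}, so the exponential growth rate
of the balls is at least $\beta_0$. Since $|B_r|$ is submultiplicative, this means that $|B_r|\ge e^{\beta_0r}$ for all $r$.

Let $v=1/\kappa$ and $\varepsilon>0$. Consider a height $0\le t\le\rho r$ with $|t-vr|>\varepsilon r$. Lemmas \ref{lem:slice} and \ref{lem:diff},
applied with $\beta=\beta_0+\delta$, give
$$
\frac{|\{g\in B_r:\tau(g)=t\}|}{|B_r|}\lesssim\exp\big(\delta r+tP(\beta_0+\delta)\big)
=\exp\big(\delta(r-\kappa t)+t\,o(\delta)\big).
$$
Choose the sign of $\delta$ opposite to that of $r-\kappa t$, and $|\delta|$ small depending on $\varepsilon$.
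The right-hand side is then at most $\exp(-|\delta|\kappa\varepsilon r/2)$. Inversion preserves $B_r$ and changes the sign of the height,
and all heights in $B_r$ lie in $[-\rho r,\rho r]$. Summing in $t$, we conclude that for large $r$ at least one third of the elements of $B_r$ satisfy
$|\tau(g)-vr|\le\varepsilon r$. Lemma \ref{lem:drift} completes the proof. \qed

\section{Proof of Theorem \ref{thm:main}(B)}\label{sec:B}

We return to $\Gamma=\Gamma_d(q)$, $d\ge3$, and write $T_t=T_{(0,t)}$.

\subsection*{Proof of Theorem \ref{thm:main}(B), the maximal inequality}
Consider any measure-preserving action on a $\sigma$-finite space $\Omega$. For $l\ge0$, define the box averages and the
strong maximal operator by
$$
E_lf=\frac1{|L(l)|}\sum_{y\in L(l)}T_{(y,0)}f,\qquad\Mstr f=\sup_{l\ge0}E_l|f|.
$$
Put $E^i_k=E_{ke_i}$. These operators commute, and $E_l=E^1_{l_1}\cdots E^d_{l_d}$ by \eqref{direct}. For fixed $i$, the $E^i_k$ are
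averages over an increasing sequence of finite groups, and so they are conditional expectations with respect to decreasing $\sigma$-algebras.
Applying Doob's inequality $d$ times, we see that $\Mstr$ is bounded on $L^p(\Omega)$ for $p>1$. By the maximal theorem in $\Z^{d-1}$
and transference, the same is true of
$$
M_\Lambda f=\sup_{r\ge1}\frac1{r^{d-1}}\sum_{t\in\Lambda,\ |t|_\infty\le r}T_t|f|.
$$

Enclosing a cell of deficit $m$ in its box, we get from \eqref{cell}
\begin{equation}\label{enclose}
\sum_{g\in C(h,l)}T_g|f|\le q^{r-m}\,T_{h-l}\Mstr f.
\end{equation}
We sum first within each slice and then over the slices. Lemma \ref{lem:slices} shows that for $r\ge1$
$$
A_r|f|\lesssim\frac1{r^{2d-4}q^r}\sum_{|t|_\infty\le r}\ \sum_{m\ge0}(m+1)^2\,r^{d-3}\,q^{r-m}\;T_t\Mstr f
\lesssim M_\Lambda\Mstr f.
$$
Hence $f\mapsto\sup_rA_r|f|$ is bounded on $L^p(\Omega)$, $1<p<\infty$. For $\Omega=\Gamma$ this is the assertion about $M_S$. \qed

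\subsection*{Proof of Theorem \ref{thm:main}(B), the ergodic theorem}
Now $\Omega$ is a probability space. Let $\Pi_\Gamma$ and $\Pi_\Lambda$ be the conditional expectations onto the $\Gamma$-invariant and
$\Lambda$-invariant functions. The averages $A_r$ fix $\Gamma$-invariant functions. By the maximal inequality, it is thus enough to prove that
\begin{equation}\label{goal}
A_rf\to0\quad\text{a.e.}\qquad\text{if}\quad|f|\le1\quad\text{and}\quad\Pi_\Gamma f=0.
\end{equation}
Convergence in norm then follows by dominated convergence.

Let $E^i_\infty=\lim_kE^i_k$, which exists a.e.\ and in $L^2$ by the reverse martingale theorem. For $1\le b\le d$ and $k\ge0$, put
$$
Q^b_k=E^b_k\prod_{i\ne b}E^i_\infty.
$$
This is the orthogonal projection onto the functions invariant under the subgroup $\bigcup_{l_b=k}L(l)$ of $R$.

\begin{lemma}\label{lem:proj}
For all $b$ and $k$ one has $\Pi_\Lambda Q^b_k=\Pi_\Gamma$.
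\end{lemma}

\begin{proof}
Since $u_tL(l)=L(l+t)$, we have $T_tQ^b_kT_{-t}=Q^b_{k+t_b}$ when $k+t_b\ge0$. For a $\Lambda$-invariant $F\in L^2$ it follows that
$T_tQ^b_kF=Q^b_{k+t_b}F$. In particular, $\|Q^b_kF\|_2$ does not depend on $k$. As the projections $Q^b_k$ decrease with $k$,
the function $Q^b_kF$ itself does not depend on $k$. It is therefore invariant under both $R$ and $\Lambda$, and so it equals $\Pi_\Gamma F$.
Thus $Q^b_k\Pi_\Lambda=\Pi_\Gamma$, and we take adjoints.
\end{proof}

For $N\ge1$ define
$$
\phi_N=\sup\big\{|E_lf-Q^b_{l_b}f|:\ 1\le b\le d,\ \ l\ge0,\ \ l_i\ge N\ \text{for}\ i\ne b\big\}.
$$
Replacing the factors $E^i_{l_i}$ by $E^i_\infty$ one at a time, we find that
$$
\phi_N\le\sum_{i=1}^d\Mstr\Big(\sup_{k\ge N}|E^i_kf-E^i_\infty f|\Big).
$$
Consequently,
\begin{equation}\label{phi}
\|M_\Lambda\phi_N\|_2\to0,\qquad N\to\infty.
\end{equation}

We also need the pointwise ergodic theorem for $\Z^n$ in the following form. Let $(U_z)$ be a probability-preserving action of $\Z^n$,
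let $F$ be bounded, and let $\Delta\subset\mathbb R^n$ be a finite union of bounded polytopes. Then
\begin{equation}\label{wiener}
\frac1{r^n}\sum_{z\in r\Delta\cap\Z^n}U_zF\longrightarrow\operatorname{vol}(\Delta)\,\Pi F\qquad\text{a.e.},
\end{equation}
where $\Pi$ is the projection onto the invariant functions. For rectangles with a vertex at the origin this is classical, see
\cite[Chapter 6]{Kr}. The general case follows by inclusion-exclusion and approximation of $\Delta$ by unions of rational rectangles.

Fix integers $N>m_0\ge0$. By Lemma \ref{lem:slices}, the cells of deficit larger than $m_0$ contribute to $|A_rf|$ at most a constant times
$$
\eta(m_0)=\sum_{m>m_0}(m+1)^2q^{-m}.
$$
For a cell in $B_r$ of deficit $m\le m_0$, there are $a\ne b$ with $h_a+l_b\le m$. We call $(a,b,m,h_a,l_b)$ a \emph{type} of the cell.
The number of types is bounded independently of $r$. Given $r$ and the type, the cell is determined by
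$$
z=(h_i,l_i)_{i\ne a,b}\in\Z^{2d-4}\cap[0,r]^{2d-4}.
$$
Call the cell \emph{good} if $h_i>N$ for all $i\ne a$ and $l_i>N$ for all $i\ne b$. If it is not good, then $z$ lies within bounded distance of one of
boundedly many hyperplanes. For fixed $N$ and $m_0$ there are $O(r^{2d-5})$ such cells, and their contribution to $A_rf$ tends to $0$ uniformly.

A good cell has only one type, and the ordering of the coordinates in \eqref{length} must begin with $a$ and end with $b$.
Fix a type. Let $\Delta\subset[0,1]^{2d-4}$ be the set of $z$ which, for some numbering $2,\ldots,d-1$ of the indices other than $a,b$, satisfy
$$
h_2+\ldots+h_j+l_j+\ldots+l_{d-1}\le1,\qquad1<j<d.
$$
By Lemma \ref{lem:cells}, the good cells of this type in $B_r$ correspond to the lattice points of $r\Delta$, with $O(r^{2d-5})$ exceptions.

For these cells, \eqref{cell} and \eqref{direct} give
$$
\sum_{g\in C(h,l)}T_gf=q^{r-m}\,T_{h-l}\prod_{h_il_i=0}E^i_{l_i}\prod_{h_il_i>0}\big(E^i_{l_i}-q^{-1}E^i_{l_i-1}\big)f.
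$$
The set of $i$ with $h_il_i>0$ depends only on the type. Expand the product, and replace each resulting term $E_{l'}f$ by $Q^b_{l'_b}f$.
The right-hand side becomes $q^{r-m}T_{h-l}F$, with an error of at most $2^dq^{r-m}T_{h-l}\phi_N$. Here $F$ is a linear combination of at most two
functions $Q^b_kf$, and it depends only on the type. Lemma \ref{lem:proj} shows that $\Pi_\Lambda F=0$.
The errors are summed exactly like \eqref{enclose}. Their total contribution to $|A_rf|$ is $O(M_\Lambda\phi_N)$, uniformly in $N$ and $m_0$.

It remains to sum the main terms. Define a homomorphism $\psi\colon\Z^{2d-4}\to\Lambda$ by
$$
\psi(z)=\sum_{i\ne a,b}\big[h_i(e_i-e_b)+l_i(e_a-e_i)\big].
$$
It is onto, since $d\ge3$. Choose $z_0$ with $\psi(z_0)=e_a-e_b$. From $\sigma(h)=\sigma(l)=r-m$ we compute
$$
h-l=\psi(z-rz_0)+t_0,\qquad t_0=(m+h_a+l_b)(e_a-e_b).
$$
Apply \eqref{wiener} to the action $U_z=T_{\psi(z)}$, the set $\Delta-z_0$ and the function $T_{t_0}F$. We obtain
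$$
\frac1{r^{2d-4}}\sum_{z\in r\Delta\cap\Z^{2d-4}}T_{h-l}F\longrightarrow\operatorname{vol}(\Delta)\,\Pi_\Lambda F=0\qquad\text{a.e.}
$$
Since $|B_r|\simeq r^{2d-4}q^r$, the main terms of each type contribute $o(1)$ almost everywhere. Altogether,
$$
\limsup_{r\to\infty}|A_rf|\lesssim\eta(m_0)+M_\Lambda\phi_N\qquad\text{a.e.},
$$
with a constant independent of $N$ and $m_0$. Take $L^2$ norms, let $N\to\infty$ using \eqref{phi}, and then let $m_0\to\infty$.
This proves \eqref{goal}. \qed

\section{Proof of Theorem \ref{thm:main}(C)}\label{sec:C}

\subsection*{Proof of Theorem \ref{thm:main}(C), the standard generators}
As $r$ grows, the means over the different slices run through the same reverse martingale filtration, but with different delays.
This lets us use the time-delay iteration of Ornstein \cite{Or}, in the form given by Tao \cite{Ta} for the free group.

Let $\xi_1,\xi_2,\ldots$ be independent and uniformly distributed in $\F$. Denote by $\E$ the expectation and by $\E_k$ the operator of
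averaging in $\xi_1,\ldots,\xi_k$. For $k\le0$, $\E_k$ is the identity.

\begin{lemma}\label{lem:delay}
For each $\varepsilon>0$ there are an integer $K$ and non-negative functions $F_0,\ldots,F_K$ of $\xi_1,\ldots,\xi_K$ such that
$\sum_j\E F_j<\varepsilon$ and
\begin{equation}\label{cover}
\max_{0\le k\le K}\ \sum_{j=0}^K\E_{k-j}F_j\ge1\qquad\text{everywhere}.
\end{equation}
\end{lemma}

\begin{proof}
We start with $K=0$ and $F_0=1$. Suppose that \eqref{cover} holds and $\alpha=\sum_j\E F_j\le1$. Let $\chi$ be the indicator function
of $\{\xi_{K+1}=0\}$. Define a new family $F'_0,\ldots,F'_{3K+1}$ by
$$
F'_j=\chi F_j,\qquad F'_{j+2K+1}=(1-\alpha/q)(1-\chi)F_j,\qquad0\le j\le K,
$$
the remaining functions being $0$. Where $\chi=1$, the first group alone gives \eqref{cover}, at some time $k\le K$.
At the times $k+2K+1$, $0\le k\le K$, the first group is completely averaged and contributes the constant $\alpha/q$.
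Where $\chi=0$, the second group contributes at least $1-\alpha/q$ at one of these times. So the new family satisfies \eqref{cover},
with $3K+1$ in place of $K$. Its total expectation is
$$
\frac\alpha q+\Big(1-\frac1q\Big)\Big(1-\frac\alpha q\Big)\alpha=\alpha-\frac{q-1}{q^2}\,\alpha^2.
$$
Under iteration this tends to $0$.
\end{proof}

Take such a family and an integer $N>K$, and let $H=L(3N,3N,3N)$. For $x\in H$, let $\xi_i(x)$ be the coefficient of $(X-c_2)^{-N-i}$
in the partial fraction expansion of $x$. By \eqref{direct}, the variables $\xi_1,\ldots,\xi_K$ are independent and uniform on $H$,
and we regard the $F_j$ as functions on $H$. Define
$$
f(x,s)=F_{s_3-2N}(x)\qquad\text{if}\quad x\in H,\quad|s_1|\le5N,\quad0\le s_3-2N\le K,
$$
and $f=0$ elsewhere in $\Gamma_3(q)$. Then $\|f\|_1\lesssim\varepsilon N|H|$.

Lemma \ref{lem:cells}, with $h=(0,r-t_3,t_3)$ and $l=(-t_1,r+t_1,0)$, shows that
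\begin{equation}\label{boxes}
L(h)\times\{t\}\subset B_r\qquad\text{if}\quad t\in\Lambda,\quad0\le t_3\le r,\quad-r\le t_1\le t_3-r.
\end{equation}
Consider a center $(x,s)$ with $x\in H$ and $0\le s_1,s_3\le N$. Let $0\le k\le K$ and $r=3N+s_1+k\in[3N,5N]$. For each $0\le j\le K$,
take $t_3=2N+j-s_3\in[N,3N]$. At least $N$ values of $t_1$ are then admissible in \eqref{boxes}, and all of them satisfy $|s_1+t_1|\le5N$.
The left translate by $(x,s)$ of the set in \eqref{boxes} is $\big(x+L(s+h)\big)\times\{s+t\}$, where
$$
s+h=(s_1,\ N+k-j,\ 2N+j).
$$
This set has $q^r$ elements, $L(s+h)\subset H$, and by \eqref{direct} the mean of $f$ over the set is $\E_{k-j}F_j(x)$.
Since $|B_r|\simeq N^2q^r$, we get
$$
A_rf(x,s)\gtrsim\frac1N\sum_{j=0}^K\E_{k-j}F_j(x).
$$
By \eqref{cover}, $M_Sf\gtrsim1/N$ on a set of at least $N^2|H|$ points. The weak type $(1,1)$ would imply $N|H|\lesssim\varepsilon N|H|$,
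which is impossible for small $\varepsilon$. \qed

\subsection*{Proof of Theorem \ref{thm:main}(C), the second generating set}
Let $w=(2,-1,-1)$, and let $S'$ consist of the standard generators and all $(x,t)$ with $t=\pm w$ and $x\in L(t\vee0)$. This set is symmetric.
Formula \eqref{walk} remains valid for walks in which the steps $\pm w$ are also allowed. In particular, the ball $B'_r$ for $S'$ contains
the $q^{2r}$ elements of $L(2re_1)\times\{rw\}$.

Consider such a walk of $r$ steps, with endpoint $t$ and coordinatewise maximum $h$. Order the coordinates by times at which they reach
their maxima, and let $a$ be the first and $b$ the last. Identity \eqref{tele} expresses $\sigma(h)$ as the decrease of $\gamma_a$ during one time
interval plus the increase of $\gamma_b$ during the next. Each step contributes at most $1$, except that $-w$ can contribute $2$ if $a=1$,
and $w$ can contribute $2$ if $b=1$. These two cases exclude each other. Hence $\sigma(h)=2r-m$ with $m\ge0$, and all but at most $m$ steps
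are equal to the same vector $\pm w$. It follows that $(h,t)$ is within distance $O(m)$ of $\big((\pm rw)\vee0,\pm rw\big)$. Therefore
$$
|B'_r|\lesssim\sum_{m\ge0}(m+1)^6q^{2r-m}\lesssim q^{2r}.
$$
Thus a fixed proportion of $B'_r$ lies in the slice $t=rw$. Lemma \ref{lem:drift} applies with $\tau(x,t)=t_1$ and $v=2$,
and the proof of Theorem \ref{thm:main} is complete. \qed

\end{document}
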